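\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}(A\operatorname{mod})}
\newcommand{\PPi}{\widetilde{\Pi}}
\newcommand{\LLa}{\widetilde{\Lambda}}
\newcommand{\ppi}{\tilde{\pi}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\lotimes}{\otimes^{\mathbb L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Tr}{Tr}
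\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\title[The approximation theorem for quiver Heisenberg algebras]
{A short proof of the $\mathrm{rad}^{n}$-approximation theorem
for quiver Heisenberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herschend and Minamoto proved that tensoring with the $n$-th graded piece of the
derived quiver Heisenberg algebra produces minimal left and right
$\rad^{n}$-approximations in the derived category of a quiver.
The case $n=1$ is their universal Auslander--Reiten triangle.
We give a short proof, valid over any field, and deduce their decomposition of
the quiver Heisenberg algebra as a module over the path algebra.
The main observation is that the derived quiver Heisenberg algebra is the kernel
of an acyclic derivation of the derived preprojective algebra.
\end{abstract}

\maketitle
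\tableofcontents

\section{Introduction}

\subsection{Preprojective algebras and quiver Heisenberg algebras}

The preprojective algebra of a quiver encodes the Auslander--Reiten (AR)
translation of the path algebra. Herschend and Minamoto \cite{HM} discovered that
a central extension of it encodes the AR-sequences themselves, together with their
analogues for all powers of the radical. We first recall the algebras involved.

Let $\kk$ be a field, $Q$ a finite connected acyclic quiver and $A=\kk Q$.
The double $\overline{Q}$ has an extra arrow $\alpha^{*}\colon j\to i$ for each
arrow $\alpha\colon i\to j$ of $Q$.
Put $\rho=\sum_{\alpha\in Q_1}[\alpha,\alpha^{*}]$ and $\rho_i=e_i\rho$.
The \emph{quiver Heisenberg algebra} of a \emph{weight} $v=(v_i)\in\kk^{Q_0}$ is
\[
\Lambda=\kk[z]\overline{Q}\,/\,(\rho_i-v_ize_i\mid i\in Q_0),
\]
and $\Pi=\Lambda/(z)$ is the preprojective algebra. Subscripts on algebras refer to
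the \emph{$*$-grading}, in which $A$ has degree $0$ while $z$ and the $\alpha^{*}$
have degree $1$. For $M\in\Db$ put
\[
\chi_v(M)=\sum_{i\in Q_0}\sum_{j\in\mathbb Z}(-1)^{j}\,v_i\dim e_i\mathrm{H}^{j}(M)\ \in\kk .
\]
The weight is \emph{regular} if $\chi_v(M)\neq0$ for every indecomposable $M$,
and \emph{sincere} if no $v_i$ vanishes. Regular weights are sincere.
For a sincere weight, $z$ equals $\varrho=\sum_i v_i^{-1}\rho_i$ in $\Lambda$.

\subsection{The derived algebras}

The \emph{derived preprojective algebra} $\PPi$ is the dg path algebra obtained
from $\overline{Q}$ by adding loops $s_i$ of cohomological degree $-1$ and
$*$-degree $1$, with $ds_i=-\rho_i$. It is the tensor algebra of $\PPi_1$ over $A$.

Let $v$ be sincere. The \emph{derived quiver Heisenberg algebra} $\LLa$ is the dg
path algebra obtained from $\overline{Q}$ by adding arrows $\alpha^{\circledast}$
parallel to $\alpha$, arrows $\alpha^{\circ}$ parallel to $\alpha^{*}$, and loops $t_i$.
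Their cohomological degrees are $-1,-1,-2$, their $*$-degrees are $1,2,2$, and
\[
d\alpha^{\circledast}=[\alpha,\varrho],\qquad
d\alpha^{\circ}=-[\alpha^{*},\varrho],\qquad
dt_i=e_i\sum_{\alpha\in Q_1}\bigl([\alpha,\alpha^{\circ}]+[\alpha^{*},\alpha^{\circledast}]\bigr).
\]
Put $\frs=\sum_i v_i^{-1}s_i$. Let $\ppi\colon\LLa\to\PPi$ be the algebra map which is
the identity on $\kk\overline{Q}$ and satisfies
\begin{equation}\label{eq:pi}
\ppi(\alpha^{\circledast})=[\frs,\alpha],\qquad
\ppi(\alpha^{\circ})=-[\frs,\alpha^{*}],\qquad
\ppi(t_i)=-v_i^{-1}s_i^{2}.
\end{equation}
It commutes with $d$. On $\alpha^{\circledast}$ and $\alpha^{\circ}$ this follows from
$d\frs=-\varrho$, and the Jacobi identity gives
$\ppi(dt_i)=e_i[\rho,\frs]=d\ppi(t_i)$.

\subsection{The results}

Let $h$ be the Coxeter number of $Q$ if $Q$ is Dynkin, and put $h=\infty$ otherwise.
We prove the following results of Herschend and Minamoto.

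\begin{theorem}[Universal AR-triangle, {\cite[Theorems 1.9, 1.16]{HM}}]\label{thm:AR}
Let $v$ be regular. There is an exact triangle of complexes of $A$-bimodules
\[
A\longrightarrow\LLa_1\xrightarrow{\ \ppi_1\ }\PPi_1\longrightarrow A[1]
\]
whose derived tensor product with any indecomposable $M\in\Db$ is an AR-triangle.
If $M$ is an indecomposable non-injective module, then
\[
0\to M\xrightarrow{\ \varrho\ }\Lambda_1\otimes_AM\longrightarrow\Pi_1\otimes_AM\to0
\]
is an AR-sequence.
\end{theorem}

\begin{theorem}[$\rad^{n}$-approximation theorem, {\cite[Theorem 1.22]{HM}}]\label{thm:main}
Let $v$ be regular, $M\in\Db$ and $0\le n<h$.
\begin{enumerate}[(1)]
\item The morphism $\ppi_n\otimes M\colon\LLa_n\lotimes_AM\to\PPi_n\lotimes_AM$ is a
minimal right $\rad^{n}$-approximation.
\item There is a minimal left $\rad^{n}$-approximation $M\to\LLa_n\lotimes_AM$.
\end{enumerate}
\end{theorem}

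\begin{corollary}[{\cite[Theorem 1.12]{HM}}]\label{cor:module}
Let $v$ be regular. As $A$-modules,
\[
\Lambda e_i\cong\bigoplus_N N^{\oplus\dim e_iN},\qquad
\Lambda\cong\bigoplus_N N^{\oplus\dim N},
\]
where $N$ runs through the indecomposable preprojective modules.
\end{corollary}

For a Dynkin quiver with $r$ vertices this gives $\dim\Lambda=\sum_N(\dim N)^{2}$.
By Gabriel's theorem the sum is independent of $\kk$, so it has the value
$rh^{2}(h+1)/12$ found by Etingof and Rains \cite{ER} in characteristic zero.

Regularity can be weakened to finitely many conditions depending on $M$ and $n$.
Theorem \ref{thm:local} does so, and for left approximations it needs fewer
conditions than \cite{HM}. We do not treat the other topics of that paper, such as
the Calabi--Yau property or the question of when the map in
Theorem \ref{thm:main}(2) can be taken to be $\varrho^{n}$.

\subsection{The method and preceding results}

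The proof has three ingredients.

\subsubsection{}
The first is the derivation $\partial$ of $\PPi$ which kills $\kk\overline{Q}$ and
sends $s_i$ to $v_ie_i$. By comparing leading words we show that $\ppi$ identifies
$\LLa$ with $\Ker\partial=\Img\partial$. Hence $\LLa$ is quasi-isomorphic to
$\Gamma=(\PPi[z],\,d+z\partial)$, a homogenized deformed Calabi--Yau completion in
the sense of Keller \cite{Keller2}. In $\LLa$ the element $\varrho$ is central only
up to homotopy, and \cite[Sections 4, 6]{HM} construct a system of explicit compatible
homotopies to deal with this. In $\Gamma$ the element $z$ is central, and the exact
triangles we need are evident short exact sequences. Their underived versions for
non-Dynkin quivers occur in \cite[Section 7]{HM}.

\subsubsection{}
The second is the trace pairing that Crawley-Boevey and Holland
\cite[Section 4]{CBH} used to lift representations to deformed preprojective algebras;
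see also \cite[Section 3]{CB}. Applied to two modules instead of one, it proves
Theorem \ref{thm:AR} directly. This replaces the computation of the Serre pairing in
\cite[Section 5]{HM}. Minamoto \cite{Minamoto} has another proof of
Theorem \ref{thm:AR}, through the Mukai pairing, which extends to non-positive smooth
proper dg-algebras.

\subsubsection{}
The third is a statement about ladders, a notion due to Igusa and Todorov \cite{IT}.
The proof in \cite[Sections 2, 3]{HM} quotes the existence theorem for ladders
\cite{IT,Iyama} and treats the derived category case by case.
We prove what is needed in a single induction, and do not use that theorem.
The idea of perturbing a morphism by $\rad^{2}$ comes from Iyama's special morphisms
\cite[Section 3]{Iyama}. In a triangulated category it suffices to follow the cone of
the perturbed morphism, which makes the argument very short.
The plan of inducting along two triangles with a common middle term, and of
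comparing left with right approximations by cancellation, is that of
\cite[Section 8]{HM}.

\subsection{Organization of the paper}

Section \ref{sec:ladder} treats ladders in a triangulated category, and
Section \ref{sec:kQ} determines where a ladder in $\Db$ first vanishes.
Section \ref{sec:AR} introduces $\Gamma$ and constructs the universal AR-triangle.
Section \ref{sec:QHA} compares $\Gamma$ with $\LLa$.
Section \ref{sec:proofs} deduces the results stated above.

\subsection{Notations and conventions}

Modules are left modules. Paths are composed from left to right, so that
$\alpha=e_i\alpha e_j$ for $\alpha\colon i\to j$, and morphisms from right to left.
We often omit the third morphism of an exact triangle
$X\xrightarrow{f}Y\xrightarrow{g}Z$, and we call $g$ a \emph{cone morphism} of $f$.

We write $\rad$ for the radical of a Krull--Schmidt category and put $\rad^{0}=\Hom$.
A morphism $\pi\colon L\to Y$ is a \emph{right $\rad^{n}$-approximation} if
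$\pi\Hom(-,L)=\rad^{n}(-,Y)$. It is \emph{minimal} if every $e\in\End(L)$ with
$\pi e=\pi$ is invertible. Left approximations are defined dually.
These properties are preserved by finite direct sums.

\section{$\rad^{n}$-approximations in a triangulated category}\label{sec:ladder}

In this section $\sfD$ is a $\Hom$-finite Krull--Schmidt triangulated $\kk$-category,
and $T$ is an exact autoequivalence such that each indecomposable $X$ has an AR-triangle
\[
X\xrightarrow{\ u\ }E(X)\xrightarrow{\ p\ }TX .
\]
We use the same name and notation for finite direct sums of these triangles,
so that $X$ may be any object. Then $E(TX)\cong TE(X)$, and by
\cite[I.4]{Happel}
\begin{equation}\label{eq:rad}
\rad(X,-)=\Hom(E(X),-)\,u,\qquad \rad(-,TX)=p\Hom(-,E(X)).
\end{equation}
The pair $(\sfD^{\mathrm{op}},T^{-1})$ satisfies the same assumptions.

\subsection{Ladders}

\begin{definition}\label{def:ladder}
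A \emph{ladder of length $n$} on an object $M$ is a sequence
\[
0=L_{-1}\xrightarrow{\ z_0\ }M=L_0\xrightarrow{\ z_1\ }L_1
\xrightarrow{\ z_2\ }\cdots\xrightarrow{\ z_n\ }L_n
\]
together with, for each $1\le m\le n$, an AR-triangle and an exact triangle
\[
L_{m-1}\xrightarrow{u_m}E(L_{m-1})\xrightarrow{p_m}TL_{m-1},\qquad
TL_{m-2}\xrightarrow{\eta_m}E(L_{m-1})\xrightarrow{\zeta_m}L_m
\]
such that $\zeta_mu_m=z_m$ and $p_m\eta_m=Tz_{m-1}$.
\end{definition}

Each $z_m$ is radical. It follows that every ladder can be prolonged:
factor $Tz_n$ as $p_{n+1}\eta_{n+1}$ by \eqref{eq:rad}, choose a cone morphism
$\zeta_{n+1}$ of $\eta_{n+1}$, and put $z_{n+1}=\zeta_{n+1}u_{n+1}$.

\begin{lemma}\label{lem:oct}
Let $X\xrightarrow{u}E\xrightarrow{p}Y$ and $X'\xrightarrow{\eta}E\xrightarrow{\zeta}Y'$
be exact triangles. Then $\zeta u$ and $p\eta$ have cone morphisms
$\pi\colon Y'\to C$ and $\pi'\colon Y\to C$, with a common target, such that
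$\pi\zeta=\pi'p$.
\end{lemma}

\begin{proof}
The octahedral axiom for the composite $\zeta u$ gives an exact triangle
$Y\xrightarrow{\pi'}C\to X'[1]\xrightarrow{-(p\eta)[1]}Y[1]$ with $\pi'p=\pi\zeta$.
Rotate it.
\end{proof}

\subsection{Right approximations}

\begin{proposition}\label{prop:ladder}
Consider a ladder of length $n$ on an indecomposable object $M$, and suppose that
$L_0,\dots,L_{n-1}$ are non-zero.
\begin{enumerate}[(1)]
\item If $n\ge1$, then $\eta_n$ is a split monomorphism. Thus $\zeta_n$ is a split
epimorphism and $E(L_{n-1})\cong TL_{n-2}\oplus L_n$.
\item For every $f\in\rad^{2}(L_{n-1},L_n)$ we have $\cone(z_n+f)\cong T^{n}M$.
\item Every cone morphism of $z_n$ is a minimal right $\rad^{n}$-approximation.
\end{enumerate}
\end{proposition}

\begin{proof}
The case $n=0$ is trivial. Let $n\ge1$, assume the statements for $n-1$, and
drop the index $n$ from $u,p,\eta,\zeta$.

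(1) In a Krull--Schmidt category every morphism is the direct sum of an isomorphism
and a radical morphism. So if $\eta$ is not a split monomorphism, then
$TL_{n-2}=X\oplus X'$ with $X\neq0$ and $\eta|_X$ radical.
Since $p\eta|_X\in\rad^{2}$, the morphism
\[
g=(0,\ p\eta|_{X'})\colon X\oplus X'\longrightarrow TL_{n-1}
\]
is congruent to $p\eta=Tz_{n-1}$ modulo $\rad^{2}$. By (2) for $n-1$, the object
\[
\cone(g)\cong X[1]\oplus\cone(p\eta|_{X'})
\]
is isomorphic to $T^{n}M$, which is indecomposable. Hence $p\eta|_{X'}$ is an
isomorphism. This is impossible, because it is radical and $TL_{n-1}\neq0$.

(2) By \eqref{eq:rad} we have $f=cu$ with $c$ radical, and by (1) the morphism
$\zeta$ has a section $\sigma$. Then $\gamma=1+\sigma c$ is an automorphism of
$E(L_{n-1})$ and $\zeta\gamma u=z_n+f$. Lemma \ref{lem:oct}, applied to the triangles
$(u,p)$ and $(\gamma^{-1}\eta,\zeta\gamma)$, gives
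\[
\cone(z_n+f)\cong\cone(p\gamma^{-1}\eta).
\]
Both $p$ and $\gamma^{-1}-1$ are radical, so $p\gamma^{-1}\eta$ is congruent to
$Tz_{n-1}$ modulo $\rad^{2}$. Its cone is $T^{n}M$ by (2) for $n-1$.

(3) Take $\pi\colon L_n\to C$ and $\pi'\colon TL_{n-1}\to C$ as in Lemma \ref{lem:oct}.
As a cone morphism of $Tz_{n-1}$, the morphism $\pi'$ is a right
$\rad^{n-1}$-approximation. Since $\zeta$ is a split epimorphism and $\pi\zeta=\pi'p$,
\[
\pi\Hom(-,L_n)=\pi'p\Hom(-,E(L_{n-1}))=\pi'\rad(-,TL_{n-1})=\rad^{n}(-,C).
\]
If $\pi e=\pi$, then $e-1$ factors through the radical morphism $z_n$, so $e$ is
invertible. Any other cone morphism of $z_n$ differs from $\pi$ by an isomorphism.
\end{proof}

\subsection{Left approximations}

\begin{corollary}\label{cor:left}
Under the hypotheses of Proposition \ref{prop:ladder} there is a minimal left
$\rad^{n}$-approximation $M\to L_n$.
\end{corollary}

\begin{proof}
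Choose a ladder $(L'_m)$ of length $n$ on $M$ in $(\sfD^{\mathrm{op}},T^{-1})$.
We claim that $T^{m}L'_m\cong L_m$ for $m\le n$. This is clear for $m\le0$.
If it holds below $m$, then $L'_0,\dots,L'_{m-1}$ are non-zero, and
Proposition \ref{prop:ladder}(1) for $\sfD^{\mathrm{op}}$ says that
$E(T^{-1}L'_{m-1})\cong T^{-1}L'_{m-2}\oplus L'_m$ in $\sfD$. Applying $T^{m}$ we get
\[
TL_{m-2}\oplus T^{m}L'_m\cong E(L_{m-1})\cong TL_{m-2}\oplus L_m,
\]
and the claim follows by cancellation.
Now Proposition \ref{prop:ladder}(2),(3) for $\sfD^{\mathrm{op}}$ give a minimal left
$\rad^{n}$-approximation $T^{-n}M\to L'_n$ in $\sfD$. Apply $T^{n}$ to it.
\end{proof}

\section{Ladders in $\mathsf{D}^{\mathrm b}(\kk Q\operatorname{mod})$}\label{sec:kQ}

From now on $\sfD=\Db$ and $T=\PPi_1\otimes_A-$.
We use the following classical facts, which hold over any field.

\begin{enumerate}[(a)]
\item The complex $\PPi_1[-1]$ is the bimodule dual of the standard resolution of $A$,
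so $T[-1]$ is inverse to the Serre functor \cite[Section 4]{Keller1}.
Hence $T$ is the inverse AR-translation, and Section \ref{sec:ladder} applies
\cite[I.4]{Happel}.
\item Every indecomposable object of $\sfD$ is a shift of a module.
The objects $T^{j}Ae_i$ form a component of the AR-quiver of the shape $\mathbb ZQ$,
and the modules in it are the indecomposable preprojective ones.
If $Q$ is Dynkin, this is the only component. Otherwise no component contains both
an object $X$ and its shift $X[1]$. See \cite[I.5]{Happel}.
\item If $Q$ is Dynkin with $r$ vertices, there are $rh/2$ indecomposable modules,
one for each positive root \cite{Gabriel}.
\end{enumerate}

\begin{lemma}\label{lem:range}
In a ladder on an indecomposable object $M$, the terms $L_m$ with $0\le m<h-1$ are
non-zero. If $Q$ is Dynkin, then $L_{h-1}=0$.
\end{lemma}

\begin{proof}
Prolong the ladder indefinitely. By Proposition \ref{prop:ladder}(1), as long as no
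earlier term vanishes, every indecomposable summand of $L_m$ is reached from $M$ by a
path of length $m$ in the AR-quiver.

Suppose that $L_m$ is the first vanishing term after $L_0$. Then
$L_{m-1}[1]\cong T^{m}M$ by Proposition \ref{prop:ladder}(2). So $L_{m-1}$ and
$L_{m-1}[1]$ both lie in the component of $M$, and $Q$ is Dynkin by (b).
Since $Q$ is then a tree, there is a function $\ell$ on the vertices of $\mathbb ZQ$
with $\ell(M)=0$ which increases by $1$ along arrows and by $2$ under $T$.
The shift is an automorphism of this connected translation quiver, so it increases
$\ell$ by a constant. Evaluating at $L_{m-1}$, we find that the constant is
$2m-(m-1)=m+1$. The orbits of $[2]$ are therefore represented by the $r(m+1)$ vertices
with $0\le\ell<2(m+1)$. By (b) and (c) there are $rh$ orbits, so $m=h-1$.

Suppose finally that $Q$ is Dynkin and that no term vanishes. An indecomposable summand
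$N_m$ of $L_m$ has $\ell(N_m)=m$, and $\Hom(M,N_m)\neq0$ by the minimality in
Corollary \ref{cor:left}. This is absurd, since by (b) and (c) only finitely many
indecomposable objects receive a non-zero morphism from $M$.
\end{proof}

\section{The universal Auslander--Reiten triangle}\label{sec:AR}

In this section the weight $v$ is arbitrary.

\subsection{The dg-algebra $\Gamma$}

Let $\partial$ be the graded derivation of $\PPi$, of cohomological degree $1$ and
$*$-degree $-1$, defined by
\[
\partial(\kk\overline{Q})=0,\qquad \partial s_i=v_ie_i .
\]
The derivations $\partial^{2}$ and $d\partial+\partial d$ vanish on the generators, and
hence vanish. Adjoining a central variable $z$ of cohomological degree $0$ and
$*$-degree $1$, we therefore obtain a $*$-graded dg-algebra
\[
\Gamma=(\PPi[z],\ d+z\partial).
\]
Its differential sends $s_i$ to $v_ize_i-\rho_i$, so $\mathrm H^{0}(\Gamma)=\Lambda$.
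Let $\pi\colon\Gamma\to\PPi$ be the reduction modulo $z$. For each $m\ge0$ we have an
exact sequence of complexes of $A$-bimodules
\begin{equation}\label{eq:U}
0\to\Gamma_{m-1}\xrightarrow{\ z\ }\Gamma_m\xrightarrow{\ \pi\ }\PPi_m\to0 .
\end{equation}
These complexes are bounded, and their terms are finitely generated projective on
each side. So tensor products with them need not be derived.

\subsection{The triangle}

For $M\in\sfD$, the case $m=1$ of \eqref{eq:U} gives an exact triangle
\[
\mathsf{AR}_M\colon\quad
M\xrightarrow{\ z\ }\Gamma_1\otimes_AM\xrightarrow{\ \pi\ }TM\xrightarrow{\ \theta\ }M[1],
\]
which is natural and additive in $M$.

\begin{proposition}\label{prop:AR}
If $M$ is indecomposable and $\chi_v(M)\neq0$, then $\mathsf{AR}_M$ is an AR-triangle.
\end{proposition}

\begin{proof}
After a shift we may assume that $M$ is a module. Then $TM$ is the complex of
projective modules
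\[
\bigoplus_{i}As_i\otimes_\kk e_iM\longrightarrow
\bigoplus_{\alpha\colon i\to j}A\alpha^{*}\otimes_\kk e_iM
\]
in degrees $-1$ and $0$, and up to sign $\theta(s_i\otimes x)=v_ix$.
For a module $N$ it follows that $\Hom_\sfD(TM,N[q])=0$ for $q\ge2$, and that
$\Hom_\sfD(TM,N[1])$ is the cokernel of
\[
\mu\colon\bigoplus_{\alpha\colon i\to j}\Hom_\kk(e_iM,e_jN)\to
\bigoplus_i\Hom_\kk(e_iM,e_iN),\qquad
\mu(\varphi)=\sum_\alpha(\alpha\varphi_\alpha-\varphi_\alpha\alpha).
\]
The trace pairing identifies the dual of the target with
$\bigoplus_i\Hom_\kk(e_iN,e_iM)$. For $g$ in this space,
\[
\Tr(g\mu(\varphi))=\sum_\alpha\Tr\bigl((g\alpha-\alpha g)\varphi_\alpha\bigr),
\]
so the annihilator of $\Img\mu$ is $\Hom_A(N,M)$. Hence, for $f\in\Hom_A(M,N)$,
\begin{equation}\label{eq:trace}
f[1]\,\theta=0\iff
\sum_iv_i\Tr(gf|_{e_iM})=0\ \text{ for all }g\in\Hom_A(N,M).
\end{equation}

Taking $f=g=1_M$ shows that $\theta\neq0$. Since $TM$ is indecomposable, it remains to
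show that every $f\colon M\to X$ which is not a split monomorphism factors through $z$,
that is, satisfies $f[1]\theta=0$. We may assume $X=N[q]$ with $N$ a module.
If $q<0$, then $f=0$. If $q>0$, then $\Hom_\sfD(TM,X[1])=0$.
If $q=0$, then every composite $gf$ is a non-unit of the local algebra $\End_A(M)$.
It is thus nilpotent, and all the traces in \eqref{eq:trace} vanish.
\end{proof}

\section{The derived quiver Heisenberg algebra}\label{sec:QHA}

This section shows that $\Gamma$ is a model for $\LLa$, and records the exact sequences
from which we will build a ladder.

\subsection{Comparison of $\LLa$ with $\Gamma$}

\begin{proposition}\label{prop:compare}
Let $v$ be sincere.
\begin{enumerate}[(1)]
\item The map $\ppi$ is injective and $\Img\ppi=\Ker\partial=\Img\partial$.
\item The composite $\iota\colon\LLa\xrightarrow{\ppi}\Ker\partial\subset\Gamma$ is a
quasi-isomorphism of $*$-graded dg-algebras, and $\pi\iota=\ppi$.
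\end{enumerate}
\end{proposition}

\begin{proof}
(1) We first show that
\begin{equation}\label{eq:free}
\LLa\oplus\LLa\longrightarrow\PPi,\qquad(x,y)\longmapsto\ppi(x)+\ppi(y)\frs
\end{equation}
is bijective. Order the paths of each length in $\PPi$ lexicographically, taking the
loops $s_i$ to be larger than the arrows of $\overline{Q}$. By \eqref{eq:pi}, the leading
paths of the images of the arrows of $\LLa$ are
\[
a,\qquad s_ia\qquad(a\colon i\to j\text{ in }\overline{Q}),\qquad\qquad s_is_i\qquad(i\in Q_0),
\]
each occurring once. Reading a path of $\PPi$ from the left, we see that it is in
exactly one way a product of such blocks, possibly followed by a single loop $s_i$.
So the elements $\ppi(w)$ and $\ppi(w)\frs$, where $w$ runs through the paths of $\LLa$,
have each path of $\PPi$ as leading path exactly once. They are homogeneous for path
length, and therefore form a basis of $\PPi$. This proves that \eqref{eq:free} is bijective.

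As $\partial\frs=1$, the derivation $\partial$ kills $[\frs,a]$, and it also kills
$s_i^{2}$. Hence $\partial\ppi=0$, and for homogeneous $y$
\[
\partial\bigl(\ppi(x)+\ppi(y)\frs\bigr)=(-1)^{|y|}\ppi(y).
\]
Together with the bijectivity of \eqref{eq:free}, this gives (1).

(2) The differential of $\Gamma$ restricts to $d$ on $\Ker\partial$, so $\iota$ is a
morphism of dg-algebras, and clearly $\pi\iota=\ppi$. The complex $\Gamma_n$ is the total
complex of the bounded double complex
\[
\PPi_n\xrightarrow{\ z\partial\ }\PPi_{n-1}z\xrightarrow{\ z\partial\ }\cdots
\xrightarrow{\ z\partial\ }\PPi_0z^{n}\longrightarrow0 .
\]
By (1) the rows are exact except at the left end, where the kernel is $\iota(\LLa_n)$.
\end{proof}

\subsection{Two exact sequences}

\begin{lemma}\label{lem:sequences}
For any weight and any $m\ge1$ there are exact sequences of complexes of $A$-bimodules
\begin{gather}
0\to\Gamma_{m-1}\xrightarrow{\ u\ }\Gamma_1\otimes_A\Gamma_{m-1}
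\xrightarrow{\ p\ }\PPi_1\otimes_A\Gamma_{m-1}\to0,\label{eq:up}\\
0\to\PPi_1\otimes_A\Gamma_{m-2}\xrightarrow{\ \eta\ }\Gamma_1\otimes_A\Gamma_{m-1}
\xrightarrow{\ \zeta\ }\Gamma_m\to0,\label{eq:V}
\end{gather}
where $u(y)=z\otimes y$, $p=\pi\otimes1$, the map $\zeta$ is the multiplication, and
\[
\eta(\pi(x)\otimes y)=x\otimes zy-z\otimes xy\qquad(x\in\Gamma_1,\ y\in\Gamma_{m-2}).
\]
They satisfy $\zeta u=z$ and $p\eta=1\otimes z$.
\end{lemma}

\begin{proof}
The first sequence is the case $m=1$ of \eqref{eq:U}, tensored with $\Gamma_{m-1}$.
Since $z$ is a central cocycle, $x\otimes y\mapsto x\otimes zy-z\otimes xy$ is a morphism
of complexes of bimodules. It vanishes for $x\in Az$, so $\eta$ is well defined.
The identities $\zeta u=z$, $p\eta=1\otimes z$ and $\zeta\eta=0$ are immediate.

Now $\zeta$ maps $z\otimes\Gamma_{m-1}$ isomorphically onto $z\Gamma_{m-1}$.
Dividing \eqref{eq:V} by this exact subsequence leaves
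\[
0\to\PPi_1\otimes_A\Gamma_{m-2}\xrightarrow{1\otimes z}\PPi_1\otimes_A\Gamma_{m-1}
\xrightarrow{1\otimes\pi}\PPi_m\to0,
\]
which is exact by \eqref{eq:U}. So \eqref{eq:V} is exact.
\end{proof}

\section{Minimal right and left $\rad^{n}$-approximations}\label{sec:proofs}

\subsection{The approximation theorem}

We now combine the preceding sections.

\begin{theorem}\label{thm:local}
Let $v$ be any weight, let $M\in\sfD$ be indecomposable, and let $0\le n<h$.
Put $L_m=\Gamma_m\otimes_AM$, and suppose that $\chi_v(N)\neq0$ for every indecomposable
summand $N$ of $L_0,\dots,L_{n-1}$.
\begin{enumerate}[(1)]
\item The morphism $\pi\otimes M\colon L_n\to\PPi_n\otimes_AM$ is a minimal right
$\rad^{n}$-approximation.
\item There is a minimal left $\rad^{n}$-approximation $M\to L_n$.
\item If $n\ge1$, the multiplication $\Gamma_1\otimes_AL_{n-1}\to L_n$ is a split
epimorphism in $\sfD$.
\item We have $L_n=0$ if and only if $n=h-1$.
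\end{enumerate}
\end{theorem}

\begin{proof}
Tensor \eqref{eq:up} and \eqref{eq:V} with $M$, for $1\le m\le n$. They remain exact,
since their terms are projective right $A$-modules. The first gives the triangle
$\mathsf{AR}_{L_{m-1}}$, which is an AR-triangle by Proposition \ref{prop:AR}.
Thus Lemma \ref{lem:sequences} says that
\[
L_0\xrightarrow{\ z\ }L_1\xrightarrow{\ z\ }\cdots\xrightarrow{\ z\ }L_n
\]
is a ladder on $M$. Lemma \ref{lem:range} gives (4) and shows that $L_0,\dots,L_{n-1}$
are non-zero. By \eqref{eq:U}, the morphism $\pi\otimes M$ is a cone morphism of
$z\colon L_{n-1}\to L_n$. So (1) and (3) follow from Proposition \ref{prop:ladder},
and (2) from Corollary \ref{cor:left}.
\end{proof}

\begin{remark}
The hypothesis is condition $(\mathrm I)_{M,n}$ of \cite[Section 8]{HM}.
The additional condition on right modules, imposed there for left approximations,
is not needed. For non-Dynkin $Q$ that section also allows non-sincere weights,
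with $\Lambda$ in place of $\LLa$. Theorem \ref{thm:local} covers this case as well:
each $\PPi_m=T^{m}A$ then has cohomology only in degree $0$, so
$\Gamma\to\Lambda$ is a quasi-isomorphism by \eqref{eq:U} and induction.
\end{remark}

\subsection{Proofs of Theorems \ref{thm:AR} and \ref{thm:main}}

By Proposition \ref{prop:compare} we may replace $(\LLa,\ppi)$ by $(\Gamma,\pi)$.
Theorem \ref{thm:main} then follows by applying Theorem \ref{thm:local} to the
indecomposable summands of $M$.

The triangle of Theorem \ref{thm:AR} is given by the case $m=1$ of \eqref{eq:U}, and it
has the required property by Proposition \ref{prop:AR}. If $M$ is an indecomposable
non-injective module, then $TM$ is a module. So all three terms of $\mathsf{AR}_M$ are
modules, and taking $\mathrm H^{0}$ gives an AR-sequence. It is the stated one, because
$\mathrm H^{0}(\Gamma_1\otimes_AM)=\Lambda_1\otimes_AM$ and $z=\varrho$ in $\Lambda$.
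\qed

\subsection{Proof of Corollary \ref{cor:module}}

Put $P=Ae_i$ and $L_n=\Gamma_ne_i$. For $n<h$, let $\beta\colon P\to L_n$ be a minimal
left $\rad^{n}$-approximation, and let $N\in\sfD$ be indecomposable.
Composition with $\beta$ maps $\Hom(L_n,N)$ onto $\rad^{n}(P,N)$ and $\rad(L_n,N)$ onto
$\rad^{n+1}(P,N)$. Its kernel lies in $\rad(L_n,N)$ by minimality. Hence
\begin{equation}\label{eq:mult}
\Hom(L_n,N)/\rad(L_n,N)\cong\rad^{n}(P,N)/\rad^{n+1}(P,N).
\end{equation}

If $N$ is a summand of $L_n$, then $\Hom(P,N)\neq0$ by \eqref{eq:mult}, so $N$ is a module.
It lies in the component of $P$ by Proposition \ref{prop:ladder}(1), so it is preprojective.
In particular $\Lambda_ne_i=\mathrm H^{0}(L_n)\cong L_n$ for $n<h$.
If $Q$ is Dynkin, then $\Lambda_{h-1}=0$ by Theorem \ref{thm:local}(4), and so
$\Lambda_n=0$ for all $n\ge h-1$, since $\Lambda$ is generated in $*$-degrees $0$ and $1$.
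Thus in all cases $\Lambda e_i\cong\bigoplus_{n<h}L_n$.

Let $N$ be indecomposable preprojective. Then $\End(N)=\kk$, so the multiplicity of $N$
in $L_n$ is the dimension of \eqref{eq:mult}. These dimensions add up to
$\dim\Hom(P,N)=\dim e_iN$, provided that $\rad^{n}(P,N)=0$ for some $n<h$.
In the Dynkin case $n=h-1$ will do, because $L_{h-1}=0$. In the non-Dynkin case, suppose
that $\rad^{n}(P,N)\neq0$. Repeated use of \eqref{eq:rad} gives a path of length $n$ in
$\mathbb ZQ$ which ends at $N$ and starts at an object $X$ with $\Hom(P,X)\neq0$.
Then $X$ is a preprojective module. The paths in $\mathbb ZQ$ from preprojective modules
to $N$ have bounded length, so $n$ is bounded.

This proves the formula for $\Lambda e_i$, and summing over $i$ gives the one for $\Lambda$.
\qed

\end{document}
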